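\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On syzygy bundles and the Lefschetz properties in low codimension}
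\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Weak Lefschetz property (WLP) for standard graded Artinian Gorenstein algebras of codimension $N+1$ and socle degree $d$, in the cases left open by Gondim's existence theorem. For $N=2$ we prove that the syzygy bundle is semistable up to an explicit split subbundle. It follows that all these algebras have the Sperner property. In characteristic zero it also follows that a general linear form has maximal rank in all but fewer than $\sqrt d$ degrees. We prove the WLP for $N=2$ when the ideal contains a cubic, when $d\leq 8$ and when $d=10$. Finally we prove the WLP for $(N,d)=(3,6)$, as conjectured by Abdallah and Schenck. This completes the list of pairs $(N,d)$ with $N\geq3$ that force the WLP.
\end{abstract}

\maketitle

\section*{Introduction}

The Lefschetz properties ask that multiplication by a general linear form on a graded Artinian algebra behave as a hyperplane class does on the cohomology of a smooth projective variety. Gorenstein algebras share Poincar\'e duality with cohomology rings, but they need not have the Weak Lefschetz property (WLP). One would like to know for which codimensions $N+1$ and socle degrees $d$ the property is forced.\\

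Gondim \cite{Go} used forms with vanishing higher Hessians to construct Gorenstein algebras without the WLP for all $N\geq3$ and $d\geq3$, except for the pairs $(3,3)$, $(3,4)$, $(3,6)$ and $(4,4)$. Two questions remain. The first concerns $(3,6)$. For this pair \cite{Go} appeals to a result of \cite{BMMNZ}, but that result is about three variables, that is, about $N=2$. Abdallah and Schenck record the case as unknown and conjecture that the WLP holds \cite[Conjecture 1.5]{AS}.\\

The second question is the whole row $N=2$, where the WLP is conjectured to hold in characteristic zero \cite{BMMNZ}. It is known for complete intersections \cite{HMNW}, for ideals containing a quadric \cite{MZ} and for $d\leq6$ \cite{BMMNZ}. It is also known when the maximum of the Hilbert vector is at most $6$ \cite{AAISY} or at most $d+1$ \cite{BMMN}, and when this maximum is attained three times. The last result is due to Mir\'o-Roig; see \cite{Ja} for it and for a recent account of the problem.\\

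We settle the first question in Theorem \ref{thm:36}. On the second we prove the following, for every Artinian Gorenstein algebra $A=Q/I$ of codimension three.
\begin{itemize}
\item The syzygy bundle of $I$ can be destabilized only by the syzygies of degree less than $\frac{d+3}{2}$, and these span a split bundle (Theorem \ref{thm:ss}).
\item If $k<\frac d2$, then $\dim A_1V\geq\dim V$ for every subspace $V\subset A_k$, and $A$ has the Sperner property (Corollary \ref{cor:sperner}). So the mechanism behind the counterexamples of \cite{Go} does not exist in three variables.
\item For general $L$, the map $\bullet L:A_k\to A_{k+1}$ is injective for all $k\leq\frac{d-\sqrt d}{2}$ (Theorem \ref{thm:range}). The conjecture predicts the range $k<\frac d2$.
\item The WLP holds if $I$ contains a nonzero cubic, if $d$ is even and $I$ contains a nonzero quintic, if $d\leq8$, and if $d=10$ (Corollary \ref{cor:wlp3}).
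\end{itemize}
The first two statements hold in any characteristic. Theorem \ref{thm:final} combines our results with those of \cite{Go}. We do not prove the conjecture for $N=2$ in full: the first socle degree left open is $d=9$.\\

The use of the Grauert--M\"ulich theorem in this subject comes from \cite{HMNW}, where the bundle has rank two. Brenner and Kaid \cite{BK} related the WLP to semistable syzygy bundles of any rank. What is new here is the control of the bundle for every Gorenstein ideal. We obtain it by using a Bourbaki sequence to turn a destabilizing subbundle into a Gorenstein algebra of smaller socle degree. We also differentiate the kernel of a general linear form, an idea that goes back to Gordan and Noether \cite{GN} and is developed for Gorenstein algebras in \cite{BFP}.\\

The first section fixes notation, states the results we quote and proves a lemma on kernels. The second deals with the syzygy bundle and the Sperner property. The third contains the results on the WLP. An Appendix collects the facts on transvectants needed for $d=7$.

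\section{Preliminaries: Lefschetz properties and sheaves on the plane}

The field $\K$ is algebraically closed, which is no restriction for the Lefschetz properties over infinite fields. It has characteristic zero, except in Section \ref{sec:bundle}, where the characteristic is arbitrary.

Let $R=\K[x_0,\ldots,x_N]$, and let $Q=\K[X_0,\ldots,X_N]$ act on $R$ by differentiation. By Macaulay duality, the standard graded Artinian Gorenstein quotients of $Q$ of socle degree $d$ are the algebras $A=Q/I$ with $I=\Ann(f)$ and $0\neq f\in R_d$. In any characteristic they correspond in the same way to the nonzero linear functionals on $Q_d$. The pairings $A_j\times A_{d-j}\to A_d$ are perfect. We allow $I$ to contain linear forms, so the codimension $\dim A_1$ is at most $N+1$.

\begin{defin}
The algebra $A$ has the WLP if, for general $L\in Q_1$, all the maps $\bullet L:A_k\to A_{k+1}$ have maximal rank. It has the Sperner property if every ideal of $A$ can be generated by $\max_j\dim A_j$ elements.
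\end{defin}

The WLP holds if and only if $\bullet L$ is injective for $k=\lfloor\frac{d-1}2\rfloor$ \cite[Proposition 2.1]{MMN}. For $d=2k+1$ this means that $\hess^k_f\neq0$ \cite{MW}. The WLP implies the Sperner property; see \cite{HWW} for the latter. We use Macaulay's bound on Hilbert functions in the following form: if $B$ is a standard graded algebra and $\dim B_j\leq j$, then $\dim B_{j+1}\leq\dim B_j$.

Suppose that $\bullet L:A_k\to A_{k+1}$ is injective for no $L$. Solving a linear system over the function field of $Q_1$, we find a nonzero homogeneous polynomial map $G:Q_1\to A_k$ with $L\,G(L)=0$ for all $L$.

\begin{lema}\label{lema:osc}
Let $G$ be such a map and let $V\subset A_k$ be the span of its values. Then $\deg G\geq d-k$, and $\dim V\geq\dim_\K A\,G(L)$ for every $L$.
\end{lema}

\begin{proof}
Let $\partial_M$ be the derivative with respect to $L$ in the direction $M\in Q_1$. Differentiating $LG=0$ gives $L\,\partial_M^jG=-jM\,\partial_M^{j-1}G$. Hence
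$$L^j\partial_M^jG=(-1)^jj!\,M^jG,\qquad L^{j+1}\partial^j_MG=0.$$
Fix $L$, and let $V_j\subset V$ be spanned by the vectors $\partial_M^iG(L)$ with $i\leq j$ and $M\in Q_1$. Then $L^j$ kills $V_{j-1}$ and maps $V_j$ onto $A_jG(L)$. So $\dim V_j/V_{j-1}\geq\dim A_jG(L)$, and we add over $j$. If $G(L)\neq0$, then $A_{d-k}G(L)\neq0$, so $G$ has a nonzero derivative of order $d-k$.
\end{proof}

Let $\cH$ be a torsion-free sheaf on $\PP^2$ and let $\lambda$ be a real number. We write $\cH^{>\lambda}$ for the term of the Harder--Narasimhan filtration formed by the factors of slope greater than $\lambda$. The following facts are standard \cite[Chapter 1]{HL}.
\begin{itemize}
\item The nonzero torsion-free quotients of $\cH^{>\lambda}$ have slope greater than $\lambda$.
\item The sheaf $\cH/\cH^{>\lambda}$ is torsion-free, and its nonzero subsheaves have slope at most $\lambda$.
\item Every morphism $\cH\to\cH'$ sends $\cH^{>\lambda}$ into $\cH'^{>\lambda}$.
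\item If $\cH$ is locally free, so is $\cH^{>\lambda}$, since it is reflexive on a smooth surface.
\end{itemize}
A general line is always chosen so that the finitely many exact sequences under discussion stay exact on it.

\begin{thm}[Grauert--M\"ulich, Spindler; {\cite[Chapter II, Theorem 2.1.4]{OSS}}]\label{thm:GM}
In characteristic zero, let $\cH$ be a torsion-free sheaf on $\PP^2$ whose restriction to a general line $\ell$ is $\bigoplus_j\cO_\ell(a_j)$, with $a_1\geq a_2\geq\cdots$. If $a_\rho-a_{\rho+1}\geq2$, then $\cH$ has a subsheaf whose restriction to a general line is $\bigoplus_{j\leq\rho}\cO_\ell(a_j)$.
\end{thm}

The reference treats vector bundles. The torsion-free case follows by passing to the double dual.

\begin{thm}[Buchsbaum--Eisenbud \cite{BE}]\label{thm:BE}
Let $Q=\K[X,Y,Z]$, and let $A=Q/I$ be Artinian Gorenstein of socle degree $d$. Let $w_1,\ldots,w_r$ be minimal generators of $I$, of degrees $d_1,\ldots,d_r$. Then $r$ is odd and the minimal resolution of $A$ is
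$$0\to Q(-d-3)\to\bigoplus_iQ(d_i-d-3)\to\bigoplus_iQ(-d_i)\to Q,$$
where both outer maps have components $w_1,\ldots,w_r$.
\end{thm}

\section{The syzygy bundle of a ternary form}\label{sec:bundle}

Keep the notation of Theorem \ref{thm:BE}, with $d_1\leq\cdots\leq d_r$, and put $\nu=\frac{d+3}2$. On $\PP^2=\operatorname{Proj}Q$ the syzygy bundle $\cE$ sits in two exact sequences:
\begin{gather}
0\to\cE\to\cP=\bigoplus_i\cO(-d_i)\to\cO\to0,\label{eq:s1}\\
0\to\cO(-2\nu)\to\bigoplus_i\cO(d_i-2\nu)\to\cE\to0.\label{eq:s2}
\end{gather}
The first gives $H^1(\cE(j))=A_j$. For a coherent sheaf $\cH$ define the additive invariant
$$\delta(\cH)=c_1(\cH)+\nu\rk\cH.$$
The two sequences give opposite values for $\delta(\cE)$. So $\cE$ has slope $-\nu$, and
\begin{equation}\label{eq:sum}
\sum_i(\nu-d_i)=\nu.
\end{equation}
In particular $d_1<\nu$. Since $w_1\neq0$, the sheaves
$$\cF=\bigoplus_{d_i>\nu}\cO(d_i-2\nu)\quad\subset\quad\cF_1=\bigoplus_{d_i\geq\nu}\cO(d_i-2\nu)$$
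inject into $\cE$ through \eqref{eq:s2}.

\begin{thm}\label{thm:ss}
We have $\cE^{>-\nu}=\cF$. In particular, $\cE$ is semistable if and only if $I$ is generated in degrees at most $\frac{d+3}2$.
\end{thm}

\begin{proof}
Clearly $\cG=\cE^{>-\nu}$ contains $\cF$. Take a counterexample with $d$ minimal. We construct another one with smaller socle degree.

\emph{Step 1: $H^1(\cG(d))\neq0$ and $\delta(\cG)>\delta(\cF)$.} By Serre duality, $H^1(\cG(d))$ is dual to $\Ext^1(\cG,\cO(-2\nu))$. If it vanished, the inclusion $\cG\subset\cE$ would lift to the middle term of \eqref{eq:s2}. The components $\cG\to\cO(d_i-2\nu)$ with $d_i\leq\nu$ are zero by slopes, so we would get $\cG=\cF$.

If $\cG/\cF$ has positive rank, its torsion-free quotient has $\delta>0$ and its torsion has $\delta\geq0$. Otherwise $\cF\subsetneq\cG$ are bundles of equal rank, and the determinant of the inclusion vanishes on a curve. In both cases $\delta(\cG)>\delta(\cF)$.

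\emph{Step 2: a Bourbaki sequence.} Let $g=\rk\cG$ and $\cP_s=\bigoplus_{i\leq s}\cO(-d_i)$. We claim that there is an exact sequence
\begin{equation}\label{eq:bourbaki}
0\to\cG\to\cP_{g+1}\to\cI(-\sigma)\to0,
\end{equation}
where $\sigma$ is an integer and $\cI$ is the ideal sheaf of a finite, possibly empty, scheme.

The sheaf $\cP_r/\cG$ is torsion-free. Suppose that $\cG$ is embedded in $\cP_s$ with torsion-free quotient $\cX$ of rank at least two, and take a general section of $\cP_s(d_s)$. Its last component is a nonzero constant, so the quotient of $\cP_s$ by it is $\cP_{s-1}$. Since $\cP_s(d_s)$ is globally generated, the induced section of $\cX(d_s)$ has finitely many zeros. Hence $\cX/\cO(-d_s)$ is locally free off a finite set. It has no nonzero subsheaf $\mathcal T$ of finite length, because $\Ext^1(\mathcal T,\cO(-d_s))=0$ and $\cX$ is torsion-free. So $\cG$ embeds in $\cP_{s-1}$ with torsion-free quotient. Repeating this until the quotient has rank one, we obtain \eqref{eq:bourbaki}.

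\emph{Step 3: $\sigma>0$.} By \eqref{eq:bourbaki} and \eqref{eq:sum},
$$\delta(\cG)+\nu-\sigma=\sum_{i\leq g+1}(\nu-d_i)\leq\sum_{d_i<\nu}(\nu-d_i)=\nu+\delta(\cF).$$
So $\sigma\geq\delta(\cG)-\delta(\cF)>0$.

\emph{Step 4: descent.} The surjection in \eqref{eq:bourbaki} is given by forms of degrees $d_i-\sigma$. Let $J$ be the ideal they generate, and put $d'=d-\sigma$. Then
$$0\neq H^1(\cG(d))=H^0(\cI(d'))/J_{d'}\subset Q_{d'}/J_{d'},$$
so $0\leq d'<d$. Choose a functional on $Q_{d'}$ that vanishes on $J_{d'}$ but not on $H^0(\cI(d'))$. It defines a Gorenstein algebra $A'=Q/I'$ of socle degree $d'$ with $J\subset I'$. Let $\cE'$, $\cF'$ and $\nu'=\nu-\frac\sigma2$ be its associated data.

Writing the generators of $J$ in terms of those of $I'$ gives a morphism $\cG(\sigma)\to\cE'$. The induced map $H^1(\cG(d))\to H^1(\cE'(d'))=A'_{d'}$ is the natural one, so it is not zero. On the other hand, the Harder--Narasimhan slopes of $\cG(\sigma)$ exceed $\sigma-\nu>-\nu'$. So the morphism factors through $\cE'^{>-\nu'}$, which equals $\cF'$ by the minimality of $d$. This is absurd, because $H^1(\cF'(d'))=0$.
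\end{proof}

For a line $\ell=\{L=0\}$, the kernel of $\bullet L:A_k\to A_{k+1}$ is the image of the connecting map
\begin{equation}\label{eq:conn}
H^0(\cE|_\ell(k+1))\to H^1(\cE(k))=A_k.
\end{equation}
This map kills the sections that come from $\cF_1$, because $H^1(\cF_1(k))=0$.

\begin{cor}\label{cor:sperner}
Let $A$ be an Artinian Gorenstein quotient of $\K[X,Y,Z]$ of socle degree $d$. Then $\dim A_1V\geq\dim V$ for all $k<\frac d2$ and all subspaces $V\subset A_k$. Moreover, $A$ has the Sperner property.
\end{cor}

\begin{proof}
Suppose that $v'=\dim A_1V$ is less than $v=\dim V$. The kernel $U$ of $V\otimes Q_1\to A_{k+1}$ has dimension $3v-v'$. Let $\cH$ be the kernel of the natural map $U\otimes\cO(-k-1)\to V\otimes\cO(-k)$. The image of this map has some rank $\rho\leq v$ and degree at most $-k\rho$. Therefore
$$c_1(\cH)+(k+2)\rk\cH\geq3v-v'-2\rho>0,$$
and $\cH^+=\cH^{>-k-2}$ is not zero.

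Lift $V$ to $Q_k$. Then $U$ maps to $I_{k+1}$, and we obtain a morphism $U\otimes\cO(-k-1)\to\cP$ that sends $\cH$ into $\cE$. Since $k+2\leq\nu$, Theorem \ref{thm:ss} shows that $\cH^+$ is sent into $\cF$.

For a general line $\ell=\{L=0\}$, the bundle $\cH^+|_\ell(k+1)$ has slope greater than $-1$, so it has a nonzero section. This section is an element of $U$ that vanishes in $V\otimes H^0(\cO_\ell(1))$. Hence it equals $G\otimes L$ with $0\neq G\in V$. Its image under \eqref{eq:conn} is $\pm G$, although it comes from $\cF$. This contradiction proves the first assertion.

The second assertion follows as in \cite[Proposition 8]{HWW}. Passing to initial forms, it suffices to treat a homogeneous ideal $J\subset A$. It has $\mu_j=\dim J_j-\dim A_1J_{j-1}$ minimal generators of degree $j$. Put $c=\lfloor\frac d2\rfloor$. For $j\leq c$ we have $\mu_j\leq\dim J_j-\dim J_{j-1}$. For $j>c$, apply the first assertion to $V=(A_1J_{j-1})^\perp\subset A_{d-j}$. Since $A_1V\subset J_{j-1}^\perp$, we get $\mu_j\leq\codim J_{j-1}-\codim J_j$. Adding, $\sum\mu_j\leq\dim J_c+\codim J_c=\dim A_c$.
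\end{proof}

\begin{rmk}
The criterion \cite[Proposition 2.1]{Go} for $\hess_f^k=0$ produces subspaces $V,V'\subset A_k$ with $VV'=0$ and $\dim V+\dim V'>\dim A_k$. If $d=2k+1$, then $A_1V$ is orthogonal to $V'$, so $\dim A_1V<\dim V$. By Corollary \ref{cor:sperner}, the middle Hessian matrix of a ternary form has no such block of zeros in any bases.
\end{rmk}

\section{Artinian Gorenstein algebras that satisfy the Weak Lefschetz property}

From now on the characteristic is zero. We begin with three variables, keeping the notation of Section \ref{sec:bundle}. Let $\alpha=d_1$ be the initial degree of $I$.

Since $\delta(\cF_1)=\delta(\cF)$, Theorem \ref{thm:ss} gives
\begin{equation}\label{eq:neg}
\delta(\cH)\leq0\quad\text{for every subsheaf }\cH\subset\cE/\cF_1.
\end{equation}
In particular the torsion of $\cE/\cF_1$ has finite length. It is then zero, since $\cE$ and $\cF_1$ are locally free.

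\begin{thm}\label{thm:range}
Let $A$ be an Artinian Gorenstein quotient of $\K[X,Y,Z]$ of socle degree $d$, and let $k<\frac d2$. If $\bullet L:A_k\to A_{k+1}$ is not injective for general $L$, then
$$\binom{d-2k+2}{2}\leq\alpha\leq k+1.$$
In particular, the map is injective for $k\leq\frac{d-\sqrt d}2$, and fewer than $\sqrt d$ of the maps $\bullet L:A_j\to A_{j+1}$ fail to have maximal rank.
\end{thm}

\begin{proof}
Put $t=k+1$ and $s=2(\nu-t)=d-2k+1$. A nonzero element of the kernel gives a nonzero element of $I_t$, so $\alpha\leq t$. Let $\cE_t\subset\cE$ be the kernel of $\bigoplus_{d_i\leq t}\cO(-d_i)\to\cO$, and let $\cH$ be its image in $\cE/\cF_1$. On a general line $\ell=\{L=0\}$ write
$$\cH|_\ell=\bigoplus_j\cO_\ell(-t-b_j),\qquad b_1\leq b_2\leq\cdots.$$
Every section of $\cE|_\ell(t)$ lies in $\cE_t|_\ell(t)$. As the map \eqref{eq:conn} is nonzero, some section does not come from $\cF_1$. Hence $\cH\neq0$ and $b_1\leq0$.

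Let $\rho\leq\rk\cH$ be the largest index such that $b_{j+1}\leq b_j+1$ for all $j<\rho$. By Theorem \ref{thm:GM}, the first $\rho$ summands are the restriction of a subsheaf of $\cH$. By \eqref{eq:neg}, and because $b_j\leq j-1$ for $j\leq\rho$,
\begin{equation}\label{eq:run}
\frac{\rho s}2\leq\sum_{j\leq\rho}b_j\leq\binom\rho2.
\end{equation}
So $\rho\geq s+1$, and $\sum_{j\leq\rho}b_j\geq\binom{s+1}2$.

We have $H^1(\cO_\ell(k-d_i))=0$ for $d_i\leq t$. Therefore $H^1(\cE_t|_\ell(k))$ embeds in $(A/LA)_k$. This space has dimension at most $\alpha$, because $L$ does not divide $w_1$. Since $\cH|_\ell$ is a quotient of $\cE_t|_\ell$,
\begin{equation}\label{eq:h1}
\sum_j\max(b_j,0)=h^1(\cH|_\ell(k))\leq\alpha.
\end{equation}
This proves the inequality.

It follows that $s(s+1)\leq2k+2\leq d+1$, so $d-2k<s<\sqrt d$. The number of indices $k<\frac d2$ with $d-2k+1<\sqrt d$ is less than $\frac12\sqrt d$. The maps with $j\geq\frac d2$ are dual to those with $j<\frac d2$, and the last assertion follows.
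\end{proof}

\begin{rmk}
No such statement holds in four variables. For $\frac{d+1}3\leq k<\frac d2$, take
$$f=xu^{k-1}v^{d-k}+yu^{d-k}v^{k-1},$$
which is of the type considered in \cite{Go}. Its derivatives of order $k$ include all of $\K[u,v]_{d-k}$, and every $L$ maps this space into the smaller space $\K[u,v]_{d-k-1}$.
\end{rmk}

\begin{prop}\label{prop:odd}
Suppose that $A$ is as in Theorem \ref{thm:range}, that $d=2k+1$ and that the WLP fails. Then $\alpha\geq4$. If $d=7$, then $I$ is generated by five quartics without linear syzygies, and the kernel of $\bullet L:A_3\to A_4$ has dimension one for general $L$.
\end{prop}

\begin{proof}
We keep the notation of the last proof. Here $s=2$ and $\nu=t+1$. If $d_i,d_j\geq\nu$, the component $\cO(d_i-2\nu)\to\cO(-d_j)$ vanishes, by minimality of the resolution. So $\cF_1\subset\cE_t$, and $\cH=\cE_t/\cF_1$ has rank $r-1-2\rk\cF_1$. This number is even and at least $\rho\geq3$. By \eqref{eq:neg} and \eqref{eq:h1},
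$$4\leq\rk\cH\leq\sum_jb_j\leq\alpha.$$

Let $d=7$, so that $\nu=5$ and $\alpha=4$. There is no syzygy of degree at most $4$, so all $d_i$ are $4$ or $5$. By \eqref{eq:sum} there are exactly five quartic generators. Thus $\rk\cH=4-\rk\cF_1$, which forces $\cF_1=0$ and $\cH=\cE$. All minimal syzygies then have degree $6$.

Now $\sum b_j=4$, so \eqref{eq:h1} gives $b_j\geq0$ for all $j$. If $b_2=0$, then $\sum_{j\leq\rho}b_j\leq\binom{\rho-1}2<\rho$, against \eqref{eq:run}. Hence $h^0(\cE|_\ell(4))=1$.
\end{proof}

\begin{thm}\label{thm:septic}
Every ternary form $f\neq0$ of degree $7$ satisfies $\hess^3_f\neq0$. Equivalently, $Q/\Ann(f)$ has the WLP.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{prop:odd}, $A_3=Q_3$, and $W=I_4$ has dimension five, no base points and no linear syzygies.

Let $H(L)$ be the symmetric $10\times10$ matrix of the bilinear form $(P,P')\mapsto LPP'(f)$ on $Q_3$. Its entries are linear in $L$, and its generic corank is one. Let $G(L)$ be a kernel vector whose entries are coprime forms of degree $e$ in $L$. The adjugate of $H$ equals $D\cdot GG^{T}$, where $D$ is a nonzero form of degree $9-2e$. By Lemma \ref{lema:osc}, $e\geq4$. So $e=4$ and $D$ is linear.

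\emph{Step 1: a quartic $\Psi$.} Regard $\psi_L=G(L)(f)\in R_4$ as a function of $M\in Q_1$. The polynomial $\psi_L(M)$ has bidegree $(4,4)$. It is invariant under $M\mapsto M+cL$, because $L$ kills $\psi_L$. So it is a highest weight vector of weight zero for $SL_2$ acting on the pair $(L,M)$, and hence an invariant. By the first fundamental theorem of invariant theory, it is a quartic form in $L\wedge M$. In the notation of the Appendix,
$$\psi_L(M)=T(\Psi,L^4,M^4)\quad\text{for some }0\neq\Psi\in Q_4.$$
Since $W$ kills every $\psi_L$, we have $T(\Psi,w,\cdot)=0$ for all $w\in W$.

Write each quartic as $P=\sum_iZ^{4-i}P_i$ with $P_i\in\K[X,Y]_i$. In any system of coordinates, the Appendix gives
\begin{equation}\tag{$E_j$}
\sum_{i+i'=4+j}c_{ii'}\,(\Psi_i,w_{i'})_j=0\qquad(w\in W,\ 0\leq j\leq4),
\end{equation}
with nonzero constants $c_{ii'}$.

The quartic $\Psi$ is not a form in two linear forms. Otherwise we could take $\Psi=\Psi_4$. Then $(E_0)$ would give $w_0=0$ for all $w\in W$, which is a base point.

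\emph{Step 2: a special pencil.} Choose coordinates such that $D$ vanishes on the pencil $L=aX+bY$. On this $\PP^1$ the matrix $H$ has generic corank $\kappa\geq2$. Let its kernel be $\bigoplus_{i\leq\kappa}\cO(-e_i)\subset\cO^{10}$, with $e_1\leq e_2\leq\cdots$, and let $\mathcal M$ be the quotient. By symmetry, $H$ induces an injection $\mathcal M\to\mathcal M^\vee(1)$. Comparing degrees gives $2\sum e_i\leq10-\kappa$, so $\sum e_i\leq4$.

A kernel vector $G'$ of degree $e'$ in $(a,b)$ gives a quartic killed by $aX+bY$ and by $W$. It has the form
$$G'(f)=\sum_j\lambda_j(a,b)\,z^{4-j}(bx-ay)^j,$$
where $\lambda_j$ is a form of degree $e'-j$. As $W$ has no base points, it does not kill $z^4$. Hence $e_1\geq1$, and so all $e_i\leq3$. It follows that every kernel vector on the pencil has $\lambda_4=0$. For $G$ itself, $\psi_L=\Psi(bz,-az,ay-bx)$, and we obtain $\Psi_0=0$.

Either $e_1=1$ or $e_1=e_2=2$. In both cases some nonzero kernel vector has $\lambda_j=0$ for all $j\geq2$; in the second case take a linear combination of the two generators. This vector has $\lambda_1\neq0$, since $W$ does not kill $z^4$. So an element of $W$ that kills $z^4$ also kills $z^3x$ and $z^3y$. In other words,
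$$W'=\{w\in W\mid w_0=w_1=0\}\quad\text{has dimension }4.$$
We may still change $X,Y$ linearly and add to $Z$ a linear form in $X,Y$.

\emph{Step 3: three cases.}

(i) Suppose $\Psi_1=\Psi_2=0$. Take $w\in W$ with $w_0=1$, and change $Z$ so that $w_1=0$. Then $(E_0)$ gives $\Psi_4=0$, so $\Psi=Z\Psi_3$. By Step 1, $\Psi_3$ is neither zero nor a cube. We may therefore take $\Psi_3=X^2Y$ or $\Psi_3=X^3+Y^3$.

The equations become $(\Psi_3,w_{j+1})_j=0$ for $0\leq j\leq3$. They say that $w_1=w_2=0$, that $w_3$ is a multiple of $X^3$, respectively of $X^3-Y^3$, and that $w_4$ lies in a certain three-dimensional space $K$. The solutions form a space of dimension five, which must be $W$. So $Z^4\in W$ and $K\subset W$. Having no linear syzygies, $K$ generates all of $\K[X,Y]_5$. Hence $f=z^3\Phi(x,y)$ with $\deg\Phi=4$. But some binary cubic kills $\Phi$, against $I_3=0$.

(ii) Suppose $\Psi_1=0$ and $\Psi_2\neq0$, and let $w\in W'$. By $(E_0)$, $w_2=0$. By $(E_1)$, $(\Psi_2,w_3)_1=0$, so $w_3$ lies in a fixed space of dimension at most one. If $w_3=0$, then $(E_2)$ gives $(\Psi_2,w_4)_2=0$, which defines a space of dimension two. So $\dim W'\leq3$, a contradiction.

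(iii) Suppose $\Psi_1\neq0$, say $\Psi_1=X$. If $w\in W'$ and $w_2=0$, then $(E_0)$ gives $w_3=0$ and $(E_1)$ gives $w_4\in\K X^4$. Counting dimensions, $X^4\in W'$, and $w\mapsto w_2$ maps $W'$ onto $\K[X,Y]_2$. Applying $(E_0)$ with $w_2=Y^2$ shows that $X$ divides $\Psi_2$. So we may change $Z$ to make $\Psi_2=0$. Then $(E_0)$ gives $w_3=0$ on $W'$. Next $(E_2)$ gives $(\Psi_4,q)_2=0$ for all quadrics $q$, whence $\Psi_4=0$.

Thus $\Psi=Z^3X+Z\Psi_3$. For each binary quadric $q$ there is an element $Z^2q+w_4$ of $W'$, and $(E_1)$ and $(E_3)$ give
$$\partial_Yw_4=c\,(\Psi_3,q)_1\quad(c\neq0),\qquad(\Psi_3,w_4)_3=0.$$
Applying $(E_3)$ to $X^4$ shows that $\Psi_3$ has no term in $Y^3$. By Step 1, $\Psi_3\notin\K X^3$. So $\Psi_3$ has degree $m\in\{1,2\}$ in $Y$.

Take $q=XY$ if $m=1$, and $q=X^2$ if $m=2$. Then $(\Psi_3,q)_1$ has degree exactly one in $Y$, so $w_4$ has degree exactly two in $Y$. The term of highest degree in $Y$ of $(\Psi_3,w_4)_3$ is then a nonzero multiple of $(X^{3-m}Y^m,X^2Y^2)_3\neq0$. This is the final contradiction.
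\end{proof}

\begin{cor}\label{cor:wlp3}
An Artinian Gorenstein algebra of codimension three, with socle degree $d$ and initial degree $\alpha$, has the WLP in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha\leq3$;
\item[(ii)] $d$ is even and $\alpha\leq5$;
\item[(iii)] $d\leq8$ or $d=10$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that the WLP fails. If $d$ is even, Theorem \ref{thm:range} gives $6\leq\alpha\leq\frac d2$. If $d$ is odd, then $4\leq\alpha\leq\frac{d+1}2$ by Theorem \ref{thm:range} and Proposition \ref{prop:odd}, and $d\neq7$ by Theorem \ref{thm:septic}.
\end{proof}

We now pass to four variables.

\begin{thm}\label{thm:36}
Every standard graded Artinian Gorenstein algebra of codimension at most four and socle degree six has the WLP.
\end{thm}

\begin{proof}
Let $A=Q/\Ann(f)$, with $N=3$, be a counterexample. Take $G:Q_1\to A_2$ and $V$ as in Lemma \ref{lema:osc}, and put $\psi_L=G(L)(f)\in R_4$. Let $E_L\subset R_1$ be the smallest subspace with $\psi_L\in\Sym^4E_L$, and let $\rho$ be its dimension for general $L$. Since $L$ kills $E_L$, we have $1\leq\rho\leq3$.

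The algebra $Q/\Ann(\psi_L)$ has Hilbert vector $(1,\rho,h,\rho,1)$, and $h\geq\rho$ by Macaulay's bound. Its length is $\dim A\,G(L)$. So Lemma \ref{lema:osc} gives
$$3\rho+2\leq\dim V\leq\dim A_2\leq10,$$
and $\rho\leq2$.

The quadric $G(L)G(L')(f)$ lies in both $\Sym^2E_L$ and $\Sym^2E_{L'}$. So if $E_L\cap E_{L'}=0$ for general $L$ and $L'$, then $V\cdot V=0$. In that case $VA_2\subset A_4$ is orthogonal to $V$, and
\begin{equation}\label{eq:iso}
\dim V+\dim VA_2\leq10.
\end{equation}

\emph{Case $\rho=2$.} Here $\dim V\geq8$. If $E_L\cap E_{L'}=0$ in general, the second derivatives of $\psi_L$ and $\psi_{L'}$ show that $\dim VA_2\geq4$, against \eqref{eq:iso}. So the lines $\PP(E_L)$ meet pairwise, and they are concurrent or coplanar. They are not concurrent, because a general $L$ does not kill a fixed nonzero linear form. Hence $MV=0$ for some nonzero $M\in Q_1$.

If $M(f)=0$, then $\dim A_2\leq6$, which is impossible. Otherwise the quintic $M(f)$ has Hilbert vector $(1,p,p',p',p,1)$ with $p\leq4$, and $p'\geq p$ by Macaulay's bound. Now $\dim MA_1=p$, $\dim MA_2=p'$ and $\dim(A/MA)_2\leq6$. Therefore
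$$\dim V\leq\dim A_2-p'\leq6+p-p'\leq6,$$
a contradiction.

\emph{Case $\rho=1$.} The closure $C\subset\PP(R_1)$ of the set of points $\PP(E_L)$, for $L$ general, is irreducible. It is not a point, since $L$ kills $E_L$. So $V\cdot V=0$. If $H_C$ is the Hilbert function of $C$, then \eqref{eq:iso} reads $H_C(4)+H_C(2)\leq10$. Unless $C$ is a line, $H_C(j)\geq2j+1$ for all $j$. So $C$ is a line.

Choose coordinates $x,y,u_1,u_2$ such that $V(f)=\K[u_1,u_2]_4$, and identify $V$ with a five-dimensional lift to $Q_2$. Since $V\cdot V=0$ in $A$, we have $V\subset(X,Y)$. Moreover, $XV$ and $YV$ kill $f$.

Put $S=\K[X,Y]$ and $V_2=V\cap S_2$. Let $V_1$ be the image of $V$ in $(X,Y)_2/S_2=S_1\otimes\langle U_1,U_2\rangle$. Then $\dim V_1+\dim V_2=5$, so $1\leq\dim V_2\leq3$. If $M\otimes U\in V_1$, there is a quadric $q\in S_2$ with $MU+q\in V$. Hence
\begin{equation}\label{eq:rel}
UMM'=-qM'\quad\text{in }A,\ \text{for all }M'\in S_1.
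\end{equation}

(i) Suppose $\dim V_2=3$. Then $S_3$ kills $f$. The pencil $V_1$ contains a nonzero decomposable tensor $M\otimes U$. By \eqref{eq:rel}, $U$ kills the two binary quartics $MX(f)$ and $MY(f)$, so they are proportional. But $V\to\K[u_1,u_2]_4$ is injective, a contradiction.

(ii) Suppose $\dim V_2=2$. Every nonzero element of $V_2$ factors as $MM'$ with $M'S_2\subset S_1V_2$. Indeed, if $V_2$ has a common factor we take it as $M'$, and otherwise $S_1V_2=S_3$. Since $V_1$ is a hyperplane, it contains $M\otimes U$ for some $U\neq0$. By \eqref{eq:rel}, $U$ kills $MM'(f)$. So the pencil $V_2(f)$ consists of fourth powers of linear forms, which is impossible.

(iii) Suppose $V_2=\K q_0$. Let $B$ be the image of $S$ in $A$. Now $V_1$ is the whole space, so \eqref{eq:rel} gives $UB_j\subset B_{j+1}$ for all $j\geq2$ and all $U\in\langle U_1,U_2\rangle$. Choose $U$ with $U^4q_0(f)\neq0$. For $0\leq j\leq4$, the element $U^jq_0\in B_{j+2}$ is nonzero and is killed by $X$ and $Y$. In particular $\dim B_3\leq2$. Macaulay's bound for $B/(Uq_0)$ gives $\dim B_4\leq1$. The same bound for $B/(U^2q_0)$ gives $B_5=0$. This contradicts $U^3q_0\neq0$.
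\end{proof}

We can now state the classification.

\begin{thm}\label{thm:final}
Let $N\geq2$ and $d\geq3$. If $N=2$, assume that $d\leq8$ or $d=10$. Then all standard graded Artinian Gorenstein algebras of codimension $N+1$ and socle degree $d$ have the WLP if and only if
$$N=2\qquad\text{or}\qquad(N,d)\in\{(3,3),(3,4),(3,6),(4,4)\}.$$
\end{thm}

\begin{proof}
The case $N=2$ is Corollary \ref{cor:wlp3}, and $(3,6)$ is Theorem \ref{thm:36}. The WLP for $(3,3)$ and $(3,4)$ follows from the Gordan--Noether theorem, see \cite[Theorem 3.1]{Go}. For $(4,4)$ it is \cite[Theorem 3.5]{Go}. For each remaining pair, an algebra without the WLP is constructed in \cite[Theorem 3.8]{Go}.
\end{proof}

\begin{rmk}
Removing the restriction on $d$ in Theorem \ref{thm:final} is exactly the conjecture of \cite{BMMNZ}. By the results above, a counterexample would have $d=9$ or $d\geq11$, and $\alpha\geq4$. It would have the Sperner property, and it could fail maximal rank only in fewer than $\sqrt d$ degrees around the middle.
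\end{rmk}

\section*{Appendix: Transvectants, an overview}

We recall the classical facts used in Theorem \ref{thm:septic}; see \cite{Ol}. The $j$th transvectant of two forms $p,q\in\K[X,Y]$ is
$$(p,q)_j=\sum_{m=0}^j(-1)^m\binom jm\,\big(\partial_X^{j-m}\partial_Y^mp\big)\big(\partial_X^m\partial_Y^{j-m}q\big).$$
Thus $(p,q)_0=pq$, and $(p,q)_1$ is the Jacobian. For nonzero forms of positive degree, the Jacobian vanishes if and only if $p^{\deg q}$ and $q^{\deg p}$ are proportional. If $p\neq0$ has degree $j$, then $(p,\cdot)_j$ is the operator $j!\,p(\partial_Y,-\partial_X)$. On forms of any degree $n\geq j$ its kernel has dimension $j$.

Let $T$ be the symmetric trilinear form on $\K[X,Y,Z]_4$ defined by
$$T(L_1^4,L_2^4,L_3^4)=\det(L_1,L_2,L_3)^4.$$
Write $L_i=M_i+z_iZ$ with $M_i\in\langle X,Y\rangle$, and let brackets denote $2\times2$ determinants. Then
$$\det(L_1,L_2,L_3)=z_1[M_2,M_3]+z_2[M_3,M_1]+z_3[M_1,M_2].$$
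In the fourth power, the coefficient of $z_3^j$ is a combination, with nonzero coefficients, of the terms
$$z_1^{4-i}z_2^{4-i'}[M_1,M_2]^j[M_1,M_3]^{i-j}[M_2,M_3]^{i'-j},\qquad i+i'=4+j.$$
On the other hand, $(M_1^i,M_2^{i'})_j$ is a nonzero constant times $[M_1,M_2]^jM_1^{i-j}M_2^{i'-j}$. Fourth powers span the quartics. By linearity, $T(\Psi,w,\cdot)=0$ is therefore equivalent to the equations $(E_j)$.

\end{document}
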